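\documentclass{scrartcl}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theoremN}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{definitionI}{Definition}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}[1]{\mathbb E_{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator*{\colim}{colim}

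\title{Recognition principles for non-linear spheres and the spherical space form problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-45pt}

\begin{abstract}
Let $G$ be a finite group. Loop spaces with respect to a linear $G$-sphere are the group-like algebras over a $G$-operad. We study the same question for homotopy representations, the non-linear spheres of equivariant homotopy theory.

We prove a recognition principle for all conical topological actions on Euclidean space. It includes the linear case and spheres which are not even stably linear. We also show that there are $G$-spheres whose loop spaces are not recognized by any $G$-operad, for example the suspension of Swan's free $\Sigma_3$-complex. For free homotopy representations the two results meet: some smash power admits an operadic recognition principle if and only if $G$ acts freely on an actual sphere. Operads therefore detect exactly the difference between the homotopical and the geometric solution of the spherical space form problem. The obstruction comes from a fixed point index which we construct from the operad alone.
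\end{abstract}
\tableofcontents

\section{Introduction}
By work of May \cite{may72}, Boardman and Vogt \cite{bv73} and Segal \cite{seg73}, all of the structure on an $n$-fold loop space is encoded by an operad. For a finite group $G$, Guillou and May \cite{gm17} extended this to loop spaces with respect to a representation containing a trivial summand, using approximation theorems of Hauschild \cite{hau80} and of Rourke and Sanderson \cite{rs00}. The restriction on the representation was removed in \cite{jur25}:

\begin{theoremN}[Juran]
For every real $G$-representation $V$ of finite dimension, $\Omega^V$ is an equivalence from $V$-connective based $G$-spaces to group-like $\E V$-algebras.
\end{theoremN}

This settles the question for linear spheres. From the point of view of homotopy theory, the natural class of spheres is larger. A \emph{homotopy representation} in the sense of tom Dieck and Petrie \cite{tdp82} is a $G$-CW complex $W$ such that every $W^H$ has some dimension $n_H-1$ and is homotopy equivalent to $S^{n_H-1}$. We call its unreduced suspension $K=S^0*W$ a \emph{$G$-sphere}, and we call $K$ \emph{free} if $G$ acts freely on $W$. The functor $\Omega^K=\map_*(K,-)$ makes sense for every $G$-sphere, but there are no little disks from which to build an operad. The goal of this paper is to find out whether the recognition principle is a property of spheres in homotopy theory, or whether it depends on geometry.

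We need two definitions. A based $G$-space $Y$ is called \emph{$K$-connective} if every $Y^H$ is $(n_H-1)$-connected, and \emph{$K$-connected} if every $Y^H$ is $n_H$-connected. As in \cite{may72}, operads have one color and a single nullary operation.

\begin{definitionI}
A $G$-sphere $K$ is \emph{operadic} if there is a $G$-operad $\OO$ such that $\Omega^K$ lifts to an equivalence from the $\infty$-category of $K$-connected based $G$-spaces to the $\infty$-category of $G$-connected $\OO$-algebras.
\end{definitionI}

This is deliberately weak. It only concerns connected algebras, and nothing is assumed about the homotopy types of the spaces of operations.

\begin{definitionI}
A \emph{conical representation} is a $G$-space $V$ with a fixed point $0$ such that, for every subgroup $H$, there is an $H$-homeomorphism
\[ V\cong \R^{n_H}\times cL_H \,. \]
Here $H$ acts trivially on $\R^{n_H}$, and $cL_H$ is the open cone on a finite $H$-simplicial complex $L_H$ without $H$-fixed points. The cone on the empty complex is a point.
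\end{definitionI}

Taking $H=1$ shows that $V$ is a Euclidean space with a topological action. Its one-point compactification $S^V$ is a $G$-sphere. Orthogonal representations are conical, and so is the cone on any free simplicial action on a sphere. We associate a $G$-operad $\OO_V$ to $V$. An $\OO_V$-algebra $A$ is called \emph{group-like} if the monoid $\pi_0(A^H)$ is a group whenever $n_H\ge1$.

\begin{thmx}[Non-linear recognition principle]\label{thm:A}
Let $V$ be a conical representation. There is an adjunction
\[ B^V\colon \Alg_{\OO_V}\rightleftarrows \mathcal S^G_* :\Omega^V \]
which restricts to an equivalence between group-like $\OO_V$-algebras and $S^V$-connective based $G$-spaces. For every algebra $A$, the unit $A\to\Omega^VB^VA$ is the initial map to a group-like algebra. Moreover, $S^V$ is operadic.
\end{thmx}

For orthogonal $V$, the operad $\OO_V$ is an $\E V$-operad and this is Juran's theorem. For a new example, let $G$ be the non-abelian group of order $21$, which acts freely on a sphere by Petrie \cite{pet71}. Every virtual representation of $G$ satisfies $n_1-n_{C_7}=3(n_{C_3}-n_G)$. The resulting operadic sphere violates this relation, so none of its smash powers is stably linear.

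Our second result says that some geometric hypothesis is necessary.

\begin{thmx}[Obstruction theorem]\label{thm:B}
If $G$ contains a dihedral group of order $2p$ for an odd prime $p$, then no free $G$-sphere is operadic.
\end{thmx}

Swan \cite{swa60} proved that free $G$-spheres exist precisely when $G$ has periodic cohomology. In particular they exist for these dihedral groups, and $\Sigma_3$ acts freely on a finite complex homotopy equivalent to $S^3$. Milnor \cite{mil57} had shown that such an action cannot take place on a manifold. Madsen, Thomas and Wall \cite{mtw76} then solved the spherical space form problem by proving that Milnor's condition is the only further restriction on the group. Combining their theorem with Theorems~\ref{thm:A} and~\ref{thm:B} gives our main result.

\begin{thmx}[Space form theorem]\label{thm:C}
For a free $G$-sphere $K$, the following are equivalent:
\begin{enumerate}
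\item The $G$-sphere $K^{\wedge r}$ is operadic for some $r\ge1$.
\item For every prime $p$, every subgroup of $G$ of order $2p$ is cyclic.
\item The group $G$ acts freely and smoothly on a manifold homeomorphic to a sphere.
\end{enumerate}
\end{thmx}

The first condition does not mention manifolds. It nevertheless singles out the fundamental groups of topological spherical space forms among the groups with periodic cohomology.

We are not aware of earlier recognition principles for non-linear spheres, or of obstructions to them. The closest relative of Theorem~\ref{thm:B} that we know is the work of Klein and Naef \cite{kn22}, who use fixed point invariants to obstruct a Poincar\'e embedding of the diagonal of a Poincar\'e complex. Two questions are left open here. We do not determine the least $r$ in Theorem~\ref{thm:C}, and for spheres which are not free we only give a sufficient condition.

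\subsection*{Proof strategy}
For Theorem~\ref{thm:A} we use Steiner's idea \cite{ste79} of replacing little disks by paths of embeddings, which requires no linear structure. We then follow the central idea of \cite{jur25}: the fixed points $A^H$ are a module over the factorization homology of $V\setminus V^H$, and the latter is computed by nonabelian Poincar\'e duality. The equivariant duality theorem of \cite{hkz24} concerns framed smooth manifolds, so we prove the version that we need. The only approximation theorem we use is the non-equivariant one.

Theorem~\ref{thm:B} is motivated by the following variant of Milnor's argument. Suppose that $G$ acts on $\R^n$, freely away from $0$, and that an involution $t$ inverts an element $g=h^2$ of odd prime order $p$. The fixed point index of $g$ is the degree of $x\mapsto hx-h^{-1}x$. The symmetry coming from $t$ forces this degree to be even, whereas the Lefschetz theorem says that it is $1$.

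An abstract operad does not come with a manifold. We use a bar construction to build substitutes for the powers of the missing manifold, together with their diagonals. This is close in spirit to the configuration categories of \cite{bw18}. The recognition principle implies a K\"unneth theorem for these spaces, and this suffices to define the index of $g$ and to see that it is even. The difficulty is to replace the Lefschetz theorem, since equivariance only determines the index modulo $p$. Here we use Fuller's trick \cite{ful53} (see also \cite{mp18}). The index of $g$ is also the index of
\[ (x_0,\dots,x_{m-1})\longmapsto(x_1,\dots,x_{m-1},gx_0) \,, \]
a transformation of order $pm$. If $m$ is a power of $p$, we obtain a congruence modulo $pm$, in the spirit of Dold's congruences \cite{dol83}. By using operations of all arities, we determine the index $p$-adically up to sign. As it is an integer, this also determines its parity.

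\section{Preliminaries}
Throughout, $G$ is a finite group. Categories are $\infty$-categories and colimits are homotopy colimits. A $G$-map is an \emph{equivalence} if it is a weak equivalence on all fixed point spaces. We tacitly replace operads and algebras by their singular simplicial sets, or the realizations of these, so that no cofibrancy conditions are needed.

\subsection{\texorpdfstring{$G$}{G}-operads and their algebras}
A \emph{$G$-operad} is an operad $\OO$ in $G$-spaces such that $\OO(0)=*$ and $\Sigma_k$ acts freely on $\OO(k)$. We write $\OO(S)$ for the operations indexed by a finite set $S$. Inserting the nullary operation gives restriction maps $\OO(S)\to\OO(S')$ for $S'\subset S$. If $S$ is an $H$-set, $\OO(S)^H$ denotes the fixed points of the diagonal action. The spaces $\OO(k)^H$ for trivial $H$-sets form a non-equivariant operad $\OO^H$, which acts on the $H$-fixed points of every algebra.

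Let $\OO X$ denote the free algebra on a based $G$-space $X$. Since the symmetric groups act freely, $(\OO X)^H$ is built by attaching, for each isomorphism class of finite $H$-sets $S$, the space
\begin{equation}\label{eq:cells}
\OO(S)^H\times_{\Aut_H(S)}(X^S)^H
\end{equation}
along the subspace where some label is the base point. We may filter by the number of elements or by the number of orbits of $S$. The contribution of $S$ to the filtration quotient is $\OO(S)^H_+\wedge_{\Aut_H(S)}(X^{\wedge S})^H$. In particular, $X\mapsto\OO X$ preserves equivalences and $G$-connectedness.

The category $\Alg_\OO$ is obtained from strict algebras by inverting the equivalences. Every algebra $A$ is the colimit of its bar resolution $\OO^{\bullet+1}A$. We number the faces so that $d_0$ uses the action on $A$.

Deleting the non-fixed elements of $S$ defines a retraction $(\OO X)^H\to\OO^H(X^H)$. It exhibits $X\mapsto\OO^H(X^H)$ as a quotient of the right $\OO$-module $X\mapsto(\OO X)^H$. We can therefore form the two-sided bar construction
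\[ \Phi^HA=\bigl|\OO^H\bigl((\OO^\bullet A)^H\bigr)\bigr| \,. \]
The functor $\Phi^H$ preserves equivalences and realizations of simplicial algebras. An extra degeneracy gives $\Phi^H(\OO X)\simeq\OO^H(X^H)$.

\subsection{Euler classes}\label{sec:euler}
Let a finite group $C$ act on a based space $T$ with a second fixed point $o$. Let $k$ be $\Z$ or $\F_\ell$, and suppose that $\tilde H^i(T;k)=0$ for $i<d$. An invariant class $w\in\tilde H^d(T;k)$ then lifts uniquely to reduced Borel cohomology. We denote the restriction of this lift to $o$ by
\[ e(w)\in H^d(C;k) \,. \]
By uniqueness, $e$ is linear, multiplicative under smash products, and natural for equivariant based maps preserving $o$. It is also compatible with restriction to subgroups and with reduction of coefficients.

Let $K=S^0*W$ be a free $G$-sphere of dimension $n$, and let $C\le G$ have prime order $\ell$. The generator of $\tilde H^n(K;\F_\ell)$ gives the Euler class of the spherical fibration $W_{hC}\to BC$. Since $W_{hC}\simeq W/C$ is finite dimensional, the Gysin sequence shows that this class is not nilpotent. In particular, $n$ is even if $\ell$ is odd.

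\section{The recognition principle}
In this section $V$ is a conical representation. We fix the homeomorphisms $V\cong\R^{n_H}\times cL_H$ so that they preserve the origins. They provide $H$-equivariant translations of $V$ by elements of $V^H$. The one for $H=G$ makes $V$ an open cone on a compact $G$-space. Radial shrinking therefore gives $G$-equivariant embeddings $\kappa_r\colon V\to V$, depending continuously on $r\in(0,1]$ and fixing $0$, such that $\kappa_1=\id$ and the images $\kappa_r(V)$ shrink to $0$ as $r\to0$.

\subsection{The operad \texorpdfstring{$\OO_V$}{OV}}
\begin{construction}
Let $\Emb(V,V)$ be the monoid of topological embeddings, with the compact-open topology and the conjugation action. Let $\OO_V(k)$ be the space of $k$-tuples of paths $f_i\colon[0,1]\to\Emb(V,V)$ such that $f_i(0)=\id$ and the embeddings $f_i(1)$ have disjoint images. Pointwise composition makes this a $G$-operad, which we abbreviate to $\OO$ in this section. For $U\subset V$ open, let $\OO_U(k)$ be the subspace where the images of the $f_i(1)$ lie in $U$. This is a right $\OO$-module, and the description \eqref{eq:cells} applies to $\OO_UX$ as well.

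The collapse maps of the $f_i(1)$ give an action of $\OO$ on $\Omega^VY$, and maps $\OO_UX\to\map_*(U^+,\Sigma^VX)$. Collapse maps are continuous in families parameterized by a simplex, by invariance of domain.
\end{construction}

\begin{lemma}\label{lem:conf}
Let $U\subset V$ be an $H$-invariant open set and let $S$ be a finite $H$-set. The map $\OO_U(S)^H\to\Conf_S(U)^H$ which records the centers $f_s(1)(0)$ is an equivalence.
\end{lemma}
\begin{proof}
Let $E$ be the space of all equivariant $S$-tuples of paths starting at the identity. It is a product of based path spaces of monoids $\Emb(V,V)^{H'}$, one for each orbit $H/H'$ of $S$. The translations trivialize the evaluation map $\Emb(V,V)^{H'}\to V^{H'}$. Hence $E\to(V^S)^H$ is a fibration between contractible spaces, and its restriction $E'\to\Conf_S(U)^H$ is an equivalence. Now replace $f_s(t)$ by $f_s(t)\circ\kappa_{1-t+tr}$ and let $r$ decrease from $1$. This deformation preserves $E'$ and $\OO_U(S)^H$, and moves every compact subset of the former into the latter.
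\end{proof}

For orthogonal $V$, the lemma shows that the inclusion of the Steiner operad of \cite[Sec.~1.1]{gm17} into $\OO_V$ is an equivalence. In general, it shows that restriction of embeddings to $V^H$ is an equivalence from $\OO^H$ to the non-equivariant operad $\OO_{\R^{n_H}}$. Thus $A^H$ is an $\E{n_H}$-algebra, which explains the monoid structure on $\pi_0(A^H)$.

Using the bar resolution, the left adjoint of $\Omega^V$ is given by $B^VA=|\Sigma^V\OO^\bullet A|$. Its fixed points are
\begin{equation}\label{eq:BV}
(B^VA)^H=\bigl|\Sigma^{n_H}(\OO^\bullet A)^H\bigr| \,,
\end{equation}
so $B^VA$ is $S^V$-connective.

\subsection{Nonabelian Poincar\'e duality}
Fix an algebra $A$ and put $Y=B^VA$. For an $H$-invariant open set $U\subset V$, the collapse maps give a natural map
\[ F^H(U):=\bigl|(\OO_U\OO^\bullet A)^H\bigr|\longrightarrow\Gamma^H(U):=\map_*(U^+,Y)^H \,. \]
We call $U$ \emph{$H$-good} if this is an equivalence. For $U=V$, the map is the unit $A^H\to(\Omega^VB^VA)^H$.

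Both functors send disjoint unions of invariant open sets to products, and satisfy $F^H(H\times_{H'}U)\cong F^{H'}(U)$ and $\Gamma^H(H\times_{H'}U)\cong\Gamma^{H'}(U)$. Call an inclusion an \emph{isotopy equivalence} if it is equivariantly isotopic to a homeomorphism. Both functors invert isotopy equivalences. For $F^H$ this follows from Lemma~\ref{lem:conf} and \eqref{eq:cells}.

We will repeatedly use the following observation. Suppose that $N$ is the product of a Euclidean space with a finite $H$-complex, and that $N\times\R$ is $H$-homeomorphic to an open subset of $V$. Then $\dim N^{H'}<n_{H'}$ for all $H'\le H$. By obstruction theory,
\begin{equation}\label{eq:connected}
\map_*(N^+,Y)^H\text{ is connected for every $S^V$-connective $Y$.}
\end{equation}

The next proof adapts the usual excision argument for nonabelian Poincar\'e duality, compare \cite[Sec.~5.5.6]{lur17} and \cite{hkz24}.

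\begin{proposition}\label{prop:napd}
If $V$ is $H'$-good for every proper subgroup $H'$ of $H$, then $V\setminus V^H$ is $H$-good.
\end{proposition}
\begin{proof}
We show that every invariant open set $U\subset V\setminus V^H$ which is $H$-homeomorphic to $\R^j\times(E\setminus E')$, for a pair $E'\subset E$ of finite $H$-simplicial complexes, is good. This includes $V\setminus V^H\cong\R^{n_H+1}\times L_H$. After a barycentric subdivision, no two vertices of a simplex lie in the same orbit. All complexes below inherit this property. We use induction on $\dim E$ and then on the number of simplices outside $E'$. The empty set is good.

Choose a simplex $\sigma$ outside $E'$ whose proper faces lie in $E'$. Its stabilizer $H'$ fixes it pointwise, and the open stars of its distinct translates are disjoint. Let $\mu$ be the minimum of the barycentric coordinates at the vertices of $\sigma$, and let $\rho$ be the sum of all other barycentric coordinates. The open star of $\sigma$ is $H'$-homeomorphic to $\mathring\sigma\times c(\lk\sigma)$, with cone coordinate $\rho/\mu$. The functions $\rho$ and $\mu$ vanish simultaneously only on $\partial\sigma\subset E'$. Hence the cone coordinates on the translates of the star extend by $\infty$ to a continuous invariant function $f\colon U\to[0,\infty]$. Over $(0,\infty)$ it is the projection from $N\times(0,\infty)$, where
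\[ N=\R^{j+\dim\sigma}\times(H\times_{H'}\lk\sigma) \,. \]

Let $0<s<t<\infty$. The set $f^{-1}(s,t)$ is good by the first induction. The set $f^{-1}(t,\infty]$ is homeomorphic to $f^{-1}(0,\infty]=\R^j\times(E\setminus(E'\cup H\sigma))$, so it is good by the second induction. Finally, $f^{-1}[0,s)=H\times_{H'}D$, where $D$ is an open cone on a compact $H'$-space. Its cone point $x$ is not $H$-fixed, so $H'\ne H$. Both $D$ and $V$ contain arbitrarily small neighborhoods of $x$ whose inclusions are $H'$-isotopy equivalences. We can therefore choose $D'\subset V'\subset D\subset V$ such that $D'\subset D$ and $V'\subset V$ are isotopy equivalences. By two-out-of-six, $F^{H'}$ and $\Gamma^{H'}$ invert the inclusion $D\subset V$. Thus $f^{-1}[0,s)$ is good by hypothesis.

It follows that $U_I=U\setminus f^{-1}(I)$ is good for every non-empty finite set $I\subset(0,\infty)$. It remains to show that
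\[ \colim_IF^H(U_I)\longrightarrow F^H(U)\qquad\text{and}\qquad\colim_I\Gamma^H(U_I)\longrightarrow\Gamma^H(U) \]
are equivalences. The spaces $\Conf_S(U_I)^H$ are the finite intersections of an open cover of $\Conf_S(U)^H$, so their colimit is $\Conf_S(U)^H$ by \cite{di04}. Together with Lemma~\ref{lem:conf} and \eqref{eq:cells}, this proves the first claim.

For the second, put $Z=\map_*(N^+,Y)^H$. The level sets of $f$ have closed bicollars, so restriction is a fibration $\Gamma^H(U)\to Z^I$ with fiber $\Gamma^H(U_I)$. The homotopy fiber of $\Gamma^H(U_I)\to\Gamma^H(U)$ over a point $\varphi$ is therefore $\prod_{t\in I}\Pi_t$, naturally in $I$, where $\Pi_t$ is the space of paths in $Z$ from $\varphi|_{f^{-1}(t)}$ to the base point. These path spaces are non-empty by \eqref{eq:connected}. The colimit over $I$ of the homotopy fibers is the join of all $\Pi_t$. A join of infinitely many non-empty spaces is contractible, which proves the second claim.
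\end{proof}

\subsection{Assembling the argument}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $A$ be group-like. We show by induction on $H$ that $V$ is $H$-good. Put $k=n_H$ and $X_q=\OO^qA$, and let $f\colon V\cong\R^k\times cL_H\to[0,\infty)$ be the cone coordinate.

Consider a functor on finite unions of open intervals of $[0,\infty)$ which sends disjoint unions to products, and which inverts an inclusion of intervals if both or neither of them contain $0$. Its value on $(0,\infty)$ is naturally an $\E1$-algebra, and its value on $[0,\infty)$ is a module over this algebra; see \cite[Exa.~5.27]{ksw24}. Applied to $F^H\circ f^{-1}\to\Gamma^H\circ f^{-1}$, this gives a map of algebras and modules
\[ (R,M)\longrightarrow(R',M') \,. \]
We have to show that $M\to M'$ is an equivalence. The map $R\to R'$ is an equivalence by Proposition~\ref{prop:napd}. Moreover, $R'$ is the loop space of $Z=\map_*((\R^k\times L_H)^+,Y)^H$, so it is group-like. It therefore suffices to show that the map of homotopy orbits $M_{hR}\to M'_{hR'}$ is an equivalence.

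The space $S^V$ is the mapping cone of the projection $(\R^k\times L_H)^+\to S^k$. We obtain a fiber sequence
\begin{equation}\label{eq:fiber}
M'=(\Omega^VY)^H\longrightarrow\Omega^kY^H\longrightarrow Z \,,
\end{equation}
in which $R'=\Omega Z$ acts on the fiber by concatenation. The base is connected by \eqref{eq:connected}, so restriction to $V^H$ induces an equivalence $M'_{hR'}\simeq\Omega^kY^H$.

The pair $(R,M)$ is the realization of the pairs $(R_q,M_q)$ defined by $J\mapsto(\OO_{f^{-1}J}X_q)^H$. Deleting the non-fixed embeddings gives an $R_q$-invariant map $M_q\to\OO^H(X_q^H)$, compatible with the restriction above. For every finite $H$-set $S$ we have
\[ \Conf_S(V)^H=\Conf_{S^H}(V^H)\times\Conf_{S\setminus S^H}(V\setminus V^H)^H \,. \]
By Lemma~\ref{lem:conf} and \eqref{eq:cells}, the union map
\[ \OO^H_{f^{-1}[0,1)}(X_q^H)\times(\OO_{f^{-1}(1,\infty)}X_q)^H\longrightarrow M_q \]
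is therefore an equivalence. So $M_q$ is a free $R_q$-module and $(M_q)_{hR_q}\simeq\OO^H(X_q^H)$. After realization, we get $M_{hR}\simeq\Phi^HA$. In view of \eqref{eq:BV}, the map of homotopy orbits is the composite
\[ \Phi^HA=\bigl|\OO^H(X_\bullet^H)\bigr|\longrightarrow\bigl|\Omega^k\Sigma^kX_\bullet^H\bigr|\longrightarrow\Omega^k\bigl|\Sigma^kX_\bullet^H\bigr| \,. \]
The second map is an equivalence because the spaces $\Sigma^kX_q^H$ are $(k-1)$-connected \cite[Thm.~12.3]{may72}. If $k=0$, the first map is a levelwise equivalence. If $k\ge1$, it is a levelwise group completion by Segal's approximation theorem \cite{seg73}, and hence a group completion. Its source is already group-like, since $\pi_0(A^H)\cong\pi_0M\to\pi_0\Phi^HA$ is a surjective homomorphism. Thus it is an equivalence. This completes the induction and shows that the unit is an equivalence on group-like algebras.

Now let $Y$ be any $S^V$-connective space. The algebra $\Omega^VY$ is group-like, so by a triangle identity $\Omega^V$ inverts the counit $B^V\Omega^VY\to Y$. The functor $\Omega^V$ is conservative on $S^V$-connective spaces. This follows by induction on $H$ from \eqref{eq:fiber}, because $Z$ is connected and only involves proper subgroups of $H$, and $Y^H$ is $(k-1)$-connected. So the counit is an equivalence, and we obtain the claimed equivalence of categories.

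For arbitrary $A$ and $S^V$-connective $Y$, it follows that
\[ \map(\Omega^VB^VA,\Omega^VY)\simeq\map(B^VA,Y)\simeq\map(A,\Omega^VY) \,, \]
which is the universal property of the unit. Finally, $B^V$ sends $G$-connected algebras to $S^V$-connected spaces by \eqref{eq:BV}, and $\Omega^V$ does the converse by obstruction theory. Hence $S^V$ is operadic.
\end{proof}

\section{The obstruction theorem}
In this section, $G$ contains an element $g$ of odd prime order $p$, and $K$ is a free $G$-sphere of dimension $n$. Thus $n\ge2$ is even. We assume that $K$ is operadic, and let $\OO$ be any $G$-operad which witnesses this. Comparing left adjoints gives a natural equivalence
\begin{equation}\label{eq:approx}
\OO X\simeq\Omega^K\Sigma^KX\qquad\text{for $G$-connected $X$.}
\end{equation}
We work with simplicial sets, so that realizations are diagonals.

\subsection{First consequences of a recognition principle}
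Write $\Lambda X=\tilde E\mathcal P\wedge X$, where $\tilde E\mathcal P$ has $G$-fixed points $S^0$ and contractible fixed points for all proper subgroups.

\begin{lemma}\label{lem:low}\leavevmode
\begin{enumerate}
\item The underlying space of $\OO(1)$ is contractible.
\item There is a natural equivalence $\OO^GZ\simeq Z$ for connected based spaces $Z$.
\item If $\OO(S)^G\ne\emptyset$, then $S$ is the union of a free $G$-set and at most one fixed point.
\end{enumerate}
\end{lemma}
\begin{proof}
In degrees below $2N-1$, the space $\OO S^N$ has the homology of $\OO(1)_+\wedge S^N$, while $\Omega^nS^{N+n}$ has the homology of $S^N$. As $N$ is arbitrary, \eqref{eq:approx} shows that $\OO(1)$ is acyclic. An acyclic monoid is contractible, which proves (1).

For $X=\Lambda Z$, the pieces \eqref{eq:cells} for non-trivial $G$-sets $S$ are attached along equivalences. Hence $\OO^GZ\simeq(\OO X)^G\simeq(\Omega^K\Sigma^KX)^G\simeq Z$, since $K^G=S^0$. This proves (2).

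Applying (2) to spheres shows as before that $\OO(1)^G$ is acyclic. So for $N\ge2$ the quotient of $\OO^GS^N$ by its first filtration stage is acyclic. Its mod $2$ homology in degree $2N$ is $H_0(\OO(2)^G/\Sigma_2;\F_2)$, so $\OO(2)^G=\emptyset$. Next, take $X=\tilde EG\wedge E\mathcal P_+\wedge S^N$. Then $X^H$ is contractible for $H=1$ and $H=G$, and is equivalent to $S^N$ otherwise. Since $K$ has only free and fixed cells, $(\OO X)^G$ is contractible by \eqref{eq:approx}. Filtering by the number of orbits and taking mod $2$ homology in degree $N$ shows that $\OO(G/H)^G=\emptyset$ for $1\ne H\ne G$. Now (3) follows by restricting operations to invariant subsets of $S$.
\end{proof}

The next proposition uses the equivalence of categories, and not only \eqref{eq:approx}.

\begin{proposition}\label{prop:Phi}
For $K$-connected $Y$ there is a natural equivalence $\Phi^G(\Omega^KY)\simeq Y^G$. In particular, $\Phi^G$ preserves finite products of $G$-connected algebras.
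\end{proposition}
\begin{proof}
We transport the endofunctor $\Lambda$ of $K$-connected spaces, and the transformation $\id\to\Lambda$, to $G$-connected algebras. On a free algebra this transformation is the map $\OO X\to\OO\Lambda X$, which is inverted by $\Phi^G$.

The inclusion $S^0\to K$ induces a natural equivalence $\Lambda Y\simeq\Sigma^K\Lambda Y$. Hence $\Lambda\Omega^KY$ is the free algebra on $\Lambda Y$, and Lemma~\ref{lem:low} gives
\[ \Phi^G\Lambda\Omega^KY\simeq\OO^G(Y^G)\simeq Y^G \,. \]
In particular, $\Phi^G\Lambda$ preserves realizations. The transformation $\Phi^G\to\Phi^G\Lambda$ is an equivalence on free algebras, so by the bar resolution it is an equivalence on all $G$-connected algebras.
\end{proof}

\subsection{A substitute for the powers of a representation}
If $\OO$ were the operad of a representation $V$, the following space would be a model for $V^J$, stratified by its diagonals.

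\begin{construction}
Let $J$ be a non-empty finite set. A $q$-simplex of $P(J)$ consists of the following data:
\begin{itemize}
\item a chain $\pi_0,\dots,\pi_q$ of partitions of $J$, each refining the next, to which we append $\pi_{q+1}=\{J\}$;
\item for $1\le i\le q+1$ and each block of $\pi_i$, a $q$-simplex of $\OO(S)$, where $S$ is the set of blocks of $\pi_{i-1}$ contained in it.
\end{itemize}
The face $d_i$ omits $\pi_i$ and applies $d_i$ to the operations. It discards the operations of level $1$ if $i=0$, and composes those of levels $i$ and $i+1$ otherwise. Degeneracies repeat a partition and insert identities.

Let $\partial P(J)$ be the subcomplex where $\pi_q\ne\{J\}$. Let $o$ be the vertex given by $\pi_0=\{J\}$ and the identity operation. Appending $\{J\}$ to the chain is an extra degeneracy, so $P(J)$ is contractible. The group $G$ acts on $P(J)$ through $\OO$. Any map $\phi\colon J'\to J$ induces a $G$-map $\phi^*\colon P(J)\to P(J')$ preserving $o$, by pulling back the partitions and restricting the operations.
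\end{construction}

Put $\Theta=P(2)/\partial P(2)$. It carries the action of $G$ and a commuting involution $s$ which exchanges the two elements. It plays the role of the Thom space of the diagonal.

\begin{lemma}\label{lem:thom}
The space $\Theta$ has the integral homology of $S^n$. If $\theta\in\tilde H^n(\Theta)$ is a generator and $C\le G$ has prime order $\ell$, then $e(\theta)\ne0$ in $H^n(C;\F_\ell)$.
\end{lemma}
\begin{proof}
The space $\partial P(2)$ is the bar construction $B(\OO(2),\OO(1)^2,*)$. Since $\OO(1)$ and $P(2)$ are contractible, $\Theta$ is Borel equivalent to the cofiber of $\OO(2)_+\to(\OO(1)^2)_+$.

Let $X=S^N$ with trivial action and let $E$ be the cofiber of $\OO(X\vee X)\to\OO X\times\OO X$. Filter both sides by the number of labels. The map is an isomorphism on the first filtration stage. On the second quotient it is an isomorphism on two wedge summands, and on the remaining one it is $\OO(2)_+\wedge S^{2N}\to(\OO(1)^2)_+\wedge S^{2N}$. So $E$ and $\Theta\wedge S^{2N}$ are connected by $G$-maps which are homology isomorphisms in degrees below $3N-c$. Here and below, $c$ is a constant independent of $N$.

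By \eqref{eq:approx}, $E$ is also the cofiber of $\Omega^K(Y\vee Y)\to\Omega^K(Y\times Y)$, where $Y=K\wedge S^N$. The Blakers--Massey theorem, applied to this map and to $Y\vee Y\to Y\times Y$, shows that the underlying map of $E\to\Omega^K(Y\wedge Y)$ is $(3N-c)$-connected. So is the suspension map $K\wedge S^{2N}\to\Omega^K(Y\wedge Y)$.

Letting $N$ grow proves the first claim. It also shows that the reduced mod $\ell$ Borel cohomology groups of $\Theta$ and $K$ are isomorphic in any given range, compatibly with Steenrod operations. The $\ell$-th power of a class of degree $n$ is given by a Steenrod operation. It is non-zero on the generator for $K$ by Section~\ref{sec:euler}, so $\theta^\ell\ne0$ in Borel cohomology. Since $\theta$ is a relative class on the contractible space $P(2)$, we have $\theta^2=e(\theta)\theta$. Hence $e(\theta)\ne0$.
\end{proof}

For a non-empty finite free $G$-set $J$, let $P_J$ be the fixed points of the diagonal action on $P(J)$. Thus $z\in P_J$ if $h\cdot z=\lambda_h^*z$ for all $h\in G$, where $\lambda_h$ is the action of $h$ on $J$. Put
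\[ \partial P_J=P_J\cap\partial P(J)\,,\qquad T_J=P_J/\partial P_J\,,\qquad T=T_G \,. \]
In the motivating example, $T_J$ is the sphere of $(V^J)^G$. The partitions in a simplex of $P_J$ are invariant, and composing operations gives a simplex of $\OO(J/\pi_i)^G$. So Lemma~\ref{lem:low} implies the following for each $\pi_i$:
\begin{equation}\label{eq:blocks}
\parbox{0.85\textwidth}{A block containing $\alpha$ and $h\alpha$ for some $h\ne1$ is $G$-invariant, and there is at most one $G$-invariant block.}
\end{equation}
In particular, a simplex lies outside $\partial P_J$ if and only if its restriction to every orbit lies outside the boundary. We obtain a map $T_{G\times I}\to T^{\wedge I}$ for every non-empty finite set $I$.

\begin{proposition}[K\"unneth theorem]\label{prop:kunneth}
The map $T_{G\times I}\to T^{\wedge I}$ is an isomorphism on integral homology. Moreover, $\tilde H_i(T)=0$ for $i<n$, and $\tilde H_n(T)$ is $0$ or $\Z$.
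\end{proposition}
\begin{proof}
For a connected based simplicial set $Z$, let $A_Z=\map(G,\SP Z)$ be coinduced from the infinite symmetric product. It is a $G$-connected commutative monoid, and hence an $\OO$-algebra. If $Z=\bigvee_{i\in I}Z_i$ is a wedge of circles, then $A_Z=\prod_iA_{Z_i}$. By Proposition~\ref{prop:Phi},
\begin{equation}\label{eq:product}
\Phi^GA_Z\longrightarrow\prod_{i\in I}\Phi^GA_{Z_i}
\end{equation}
is an equivalence.

We first identify the factors. Write $A_{S^1}\simeq\Omega^KY$ with $Y$ being $K$-connected. The underlying space of $Y$ is a $K(\pi,n+1)$ with $\pi\cong\Z[G]\otimes H_n(K)\cong\Z[G]$. Hence $\map(EG,Y)$ has $H$-fixed points $K(\pi^H,n+1)$, and is $K$-connected too. The map $Y\to\map(EG,Y)$ is inverted by $\Omega^K$, because $A_{S^1}$ is coinduced. Since $K$ is operadic, it is an equivalence. Therefore $\Phi^GA_{S^1}\simeq K(\Z,n+1)$.

We now extract the multilinear part of \eqref{eq:product}, as in Steenrod's splitting of the homology of symmetric products. A $G$-map $S\to A_Z$ is the same as an element of $\SP(S_+\wedge Z)$. So a $q$-simplex of $\Phi^GA_Z$ is an isomorphism class of the following data:
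\begin{itemize}
\item a tower $S_0\to\dots\to S_q$ of surjections of finite $G$-sets with $|S_q|\le1$;
\item invariant families of $q$-simplices of $\OO$, indexed by the fibers of these maps and of $S_q\to*$;
\item a finite unordered list, with repetitions allowed, of \emph{particles} $(y,z)$, such that every orbit of $S_0$ carries a particle. Here $y\in S_0$, and $z$ is a $q$-simplex of $Z$ other than the base point.
\end{itemize}
The bound on $|S_q|$ comes from Lemma~\ref{lem:low}. We can delete particles from a simplex, by removing the orbits which become unoccupied and restricting the operations. Simplicial operators commute with deletion. They themselves delete those particles whose label becomes the base point. The last face also deletes those which lie over a non-fixed element of $S_{q-1}$.

Suppose that a simplex has exactly one particle $(y_i,z_i)$ with label in each $Z_i$. Then $(h,i)\mapsto hy_i$ presents the tower as a chain of partitions of $G\times I$. This identifies such simplices with the simplices of $T_{G\times I}\wedge\bigwedge_iZ_i$ other than the base point. By \eqref{eq:blocks}, a simplicial operator sends such a simplex to the base point of the smash product if and only if it deletes a particle.

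Define homomorphisms between the free and the reduced free simplicial abelian groups
\[ \tilde\Z\Bigl[T_{G\times I}\wedge\bigwedge_iZ_i\Bigr]\xrightarrow{\ j\ }\Z[\Phi^GA_Z]\xrightarrow{\ r\ }\tilde\Z\Bigl[T_{G\times I}\wedge\bigwedge_iZ_i\Bigr] \]
as follows. We put $j(x)=\sum_{I'\subset I}(-1)^{|I\setminus I'|}x|_{I'}$, where $x|_{I'}$ retains only the particles indexed by $I'$. The map $r$ sums over all ways of choosing one entry of the list for each $Z_i$ and deleting the rest. Both maps are simplicial. For $j$, this holds because the alternating sum cancels as soon as an operator deletes a particle. Clearly $rj=\id$.

The map \eqref{eq:product} sends a simplex to the tuple obtained by retaining the particles in each $Z_i$ separately. It therefore intertwines $j$ and $r$ with the tensor products of the corresponding maps for the individual circles. Consequently, on chains the $|I|$-fold suspension of $T_{G\times I}\to T^{\wedge I}$ is a retract of \eqref{eq:product}, and so it is a homology isomorphism. For $|I|=1$, we see that $\tilde H_i(T)$ is a direct summand of $\tilde H_{i+1}(K(\Z,n+1))$. This gives the remaining claims.
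\end{proof}

\subsection{The fixed point index}
Let $h\in G$ act on $P_G$ and $T$ by $\rho_h^*$, where $\rho_h\colon G\to G$ is right multiplication. For elements $\alpha,\beta$ of a free $G$-set $J$, let
\[ \ev_\alpha\colon P_J\to P_G\qquad\text{and}\qquad\ev_{\alpha,\beta}\colon P_J\to P(2) \]
be induced by $h\mapsto h\alpha$ and by the pair $(\alpha,\beta)$, respectively. For $h\in G$ and a $G$-automorphism $\phi$ of $J$, the definitions give
\begin{equation}\label{eq:ev}
\ev_{h\alpha}=\rho_h^*\ev_\alpha\,,\quad\ev_{h\alpha,h\beta}=h\cdot\ev_{\alpha,\beta}\,,\quad\ev_\alpha\phi^*=\ev_{\phi\alpha}\,,\quad\ev_{\alpha,\beta}\phi^*=\ev_{\phi\alpha,\phi\beta} \,.
\end{equation}

Let $h$ have prime order $\ell$. By \eqref{eq:blocks} and \eqref{eq:ev}, $\ev_{1,h}$ induces an $\langle h\rangle$-equivariant map $T\to\Theta$. Lemma~\ref{lem:thom} gives $e(\ev_{1,h}^*\theta)=e(\theta)\ne0$ modulo $\ell$. In particular, $\tilde H^n(T)$ is not zero, so it is infinite cyclic. Fix a generator $u$. The same equation shows that
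\begin{equation}\label{eq:eu}
e(u)\ne0\in H^n(\langle h\rangle;\F_\ell)\,,\quad\text{and $\ev_{1,h}^*\theta$ is not divisible by $\ell$.}
\end{equation}

Represent $\theta$ by a cocycle on $P(2)$ vanishing on $\partial P(2)$. Put $\theta_{\alpha,\beta}=\ev_{\alpha,\beta}^*\theta$ and $u_\alpha=\ev_\alpha^*u$. We regard these as classes relative to the preimages of the boundaries, and their products as classes relative to the unions of these preimages. As $n$ is even, they commute.

We define two integers $a$ and $b$ by
\begin{equation}\label{eq:ab}
u_\alpha\theta_{\alpha,\beta}=a\,u_\alpha u_\beta\in\tilde H^{2n}(T_{G\alpha\sqcup G\beta})\qquad\text{and}\qquad\theta_{1,g}=b\,u\in\tilde H^n(T) \,.
\end{equation}
The first product is relative to the whole boundary by \eqref{eq:blocks}, and $u_\alpha u_\beta$ is a generator by Proposition~\ref{prop:kunneth}. For a representation, $a$ is the fixed point index of a constant map and $b$ is that of $g$. The next proposition is our replacement for the Lefschetz theorem.

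\begin{proposition}\label{prop:index}
We have $a=\pm b$.
\end{proposition}
\begin{proof}
We first claim that for any $\alpha,\beta,\gamma\in J$ there is an equality of cochains
\begin{equation}\label{eq:cup}
\theta_{\alpha,\beta}\cup\theta_{\beta,\gamma}=\theta_{\alpha,\beta}\cup\theta_{\alpha,\gamma}
\end{equation}
for the Alexander--Whitney product. Consider a $2n$-simplex with partitions $\pi_0,\dots,\pi_{2n}$. The cochain $\theta_{\alpha,\beta}$ vanishes on its front face unless $\alpha$ and $\beta$ lie in the same block of $\pi_n$. In that case they lie in the same block of every partition of the back face, so $\ev_{\beta,\gamma}$ and $\ev_{\alpha,\gamma}$ agree on the back face. This proves the claim.

Let $m>1$ be a power of $p$, and let $C=\langle\tau\rangle$ be cyclic of order $pm$. Identify $\tau^m$ with $g$ and put $J=G\times_{\langle g\rangle}C$. This is a free $G$-set on which $C$ acts by automorphisms, so $C$ acts on $T_J$. The elements $\alpha_i=[1,\tau^i]$ satisfy $\alpha_{i+m}=g\alpha_i$, and $\alpha_0,\dots,\alpha_{m-1}$ represent the orbits. Let $\tau$ act on $T^{\wedge m}$ and on $\Theta^{\wedge m}$ by
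\[ (x_0,\dots,x_{m-1})\longmapsto(x_1,\dots,x_{m-1},gx_0) \,. \]
Consider the three maps
\begin{gather*}
\chi=(\ev_{\alpha_i})_{0\le i<m}\colon T_J\to T^{\wedge m}\,,\qquad\psi=(\ev_{\alpha_i,\alpha_{i+1}})_{0\le i<m}\colon T_J\to\Theta^{\wedge m}\,,\\
\ev_{1,g}^{\wedge m}\colon T^{\wedge m}\to\Theta^{\wedge m} \,.
\end{gather*}
The map $\psi$ is well-defined because, by \eqref{eq:blocks}, a block containing $\alpha_0,\dots,\alpha_m$ is all of $J$. All three maps preserve $o$ and are $C$-equivariant by \eqref{eq:ev}. By Lemma~\ref{lem:thom} and Proposition~\ref{prop:kunneth}, the first non-zero reduced cohomology group of each of the three spaces is a copy of $\Z$ in degree $nm$. The group $C$ acts trivially on it, as its order is odd.

We abbreviate the index $\alpha_i$ to $i$. Using first \eqref{eq:cup} and then the two equations in \eqref{eq:ab}, we compute
\begin{align*}
\psi^*(\theta^{\wedge m})&=\theta_{0,1}\theta_{1,2}\cdots\theta_{m-1,m}=\theta_{0,1}\theta_{0,2}\cdots\theta_{0,m}\\
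&=b\,u_0\,\theta_{0,1}\cdots\theta_{0,m-1}=b\,a^{m-1}u_0u_1\cdots u_{m-1}=b\,a^{m-1}\chi^*(u^{\wedge m}) \,.
\end{align*}
On the other hand, $\ev_{1,g}^{\wedge m}$ pulls $\theta^{\wedge m}$ back to $b^mu^{\wedge m}$. Passing to Euler classes gives
\[ b\,a^{m-1}e(u^{\wedge m})=e(\theta^{\wedge m})=b^me(u^{\wedge m})\quad\text{in }H^{nm}(C;\Z)\cong\Z/pm \,. \]
The element $\tau^m$ acts diagonally by $g$. So the restriction of $e(u^{\wedge m})$ to $\langle\tau^m\rangle$ is $e(u)^m$, which is non-zero by \eqref{eq:eu}. Hence $e(u^{\wedge m})$ is not divisible by $p$, and it generates $\Z/pm$. Again by \eqref{eq:eu}, $b$ is prime to $p$. We conclude that
\[ a^{m-1}\equiv b^{m-1}\pmod{pm} \,. \]
The order of $a/b$ in $(\Z/pm)^\times$ thus divides $\gcd(m-1,(p-1)m)=p-1$. So $a^{p-1}\equiv b^{p-1}$ modulo every power of $p$. Therefore $a^{p-1}=b^{p-1}$, and $a=\pm b$.
\end{proof}

\subsection{Assembling the argument}
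\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $K$ is operadic and that $t\in G$ is an involution with $tgt=g^{-1}$. We show that $a$ is odd and that $b$ is even, contradicting Proposition~\ref{prop:index}. All Euler classes in this proof lie in the polynomial ring $H^*(\langle t\rangle;\F_2)$.

Let $t$ act on $G\alpha\sqcup G\beta\cong G\sqcup G$ by right multiplication. The maps from $T_{G\alpha\sqcup G\beta}$ to $T\wedge\Theta$ and to $T\wedge T$ given by $(\ev_\alpha,\ev_{\alpha,\beta})$ and $(\ev_\alpha,\ev_\beta)$ are equivariant by \eqref{eq:ev}. So the first equation in \eqref{eq:ab} yields $e(u)e(\theta)=a\,e(u)^2$. The left side is non-zero by Lemma~\ref{lem:thom} and \eqref{eq:eu}. Hence $a$ is odd.

Choose $h\in\langle g\rangle$ with $h^2=g$. The map $\ev_{h^{-1},h}=\ev_{1,g}\rho_{h^{-1}}^*\colon T\to\Theta$ pulls $\theta$ back to $bu$. By \eqref{eq:ev},
\[ \ev_{h^{-1},h}\,\rho_t^*=\ev_{h^{-1}t,ht}=\ev_{th,th^{-1}}=ts\cdot\ev_{h^{-1},h} \,. \]
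So this map is equivariant if the involution acts on $\Theta$ by $ts$. Writing $e'(\theta)$ for the Euler class of that action, we get $e'(\theta)=b\,e(u)$.

Since $T$ is connected, $\partial P_G$ has a vertex $z$. The vertex $\ev_{1,t}(z)$ lies in $\partial P(2)$, and it is fixed by $ts$, because $ts\cdot\ev_{1,t}=t\cdot\ev_{t,1}=\ev_{1,t}$. As $P(2)$ is contractible, a Borel cohomology class on it has the same restriction to all fixed points. The lift of $\theta$ vanishes on $\partial P(2)$, so $e'(\theta)=0$. Since $e(u)\ne0$, the integer $b$ is even.
\end{proof}

\section{The space form theorem}
We use the following solution of the spherical space form problem.

\begin{theorem}[Madsen, Thomas, Wall \cite{mtw76}]\label{thm:mtw}
Suppose that for every prime $p$, all subgroups of $G$ of order $p^2$ or $2p$ are cyclic. Then $G$ acts freely and smoothly on a manifold homeomorphic to a sphere.
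\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Write $K=S^0*W$. Since $G$ acts freely on $W$, it has periodic cohomology, so all subgroups of order $p^2$ are cyclic. This includes the subgroups of order $4$. The smash power $K^{\wedge r}$ is the free $G$-sphere associated to the $r$-fold join of $W$. So (1) implies (2) by Theorem~\ref{thm:B}, and (2) implies (3) by Theorem~\ref{thm:mtw}.

Assume (3). By triangulating the quotient manifold, we obtain a free finite $G$-simplicial complex $L$ homeomorphic to a sphere. All join powers of $L$ have the same properties. After replacing $L$ and $W$ by suitable even join powers, we may assume that they have the same dimension, that they are simply connected, and that $G$ preserves their orientations. Obstruction theory gives a $G$-map $L\to W$. Its degree $d$ is prime to $|G|$, because the Euler classes of Section~\ref{sec:euler} are non-zero for all subgroups of prime order. Passing to a further join power of this map, we may assume that $d\equiv1$ modulo $|G|$. Modifying the map on one orbit of top cells changes its degree by any multiple of $|G|$. We thus obtain a $G$-map of degree $1$, which is an equivalence because both actions are free.

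It follows that some smash power of $K$ is equivalent to $S^V$ for $V=cL$. This is a conical representation: it is homeomorphic to a Euclidean space, and for $H\ne1$ we can take $n_H=0$ and $L_H=L$. By Theorem~\ref{thm:A}, the sphere $S^V$ is operadic, which proves (1).
\end{proof}

\end{document}
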